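# Intuitionistic ordinals need not be constructible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubarsky asked in 1993 whether intuitionistic set theory proves that every ordinal belongs to Gödel's $L$. We show that the answer is no for CZF, for CZF with Power Set, and for IZF without Power Set. For the first and third theories, the negation of the statement is consistent. In the other direction, every Heyting-valued model over ZFC satisfies $\mathrm{Ord}\subseteq L$, and satisfies $V=L$ if it refutes excluded middle.

## 1. Introduction

An *ordinal* is a transitive set of transitive sets. The constructible hierarchy is
$$L_\alpha=\bigcup_{\beta\in\alpha}\operatorname{def}(L_\beta),\qquad L=\bigcup_{\alpha\in\mathrm{Ord}}L_\alpha,$$
where $\operatorname{def}(X)$ is the set of subsets of $X$ definable with parameters over $(X,\in)$. The classical proof of $\mathrm{Ord}\subseteq L$ uses trichotomy. Whether it has an intuitionistic proof has been open since [L1].

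### Previous results

- Lubarsky [L1] proved in IZF that $L$ satisfies $\mathrm{IZF}+V=L$, and that every $L_\alpha$ equals $L_{\alpha'}$ for a constructible ordinal $\alpha'$.
- Matthews and Rathjen [MR] proved the analogous results for IKP. They also showed that CZF + Power Set does not prove Exponentiation in $L$.
- Wang showed that plump ordinals [W2] and ordinals contained in $\omega$ [W3] are constructible. He also showed that $\mathrm{Ord}\subseteq L$ is equivalent to $V=L$ if two incomparable ordinals exist [W1].
- Wang built a realizability model of $\mathrm{CZF}+V=L$ [W3] and, for each set $x$, a Heyting-valued model in which $\mathcal P(\check x)\in L$ [W2].

Both [W1] and [W2] record the provability of $\mathrm{Ord}\subseteq L$ as open for all the usual intuitionistic set theories, including IKP.

### New results

The axioms of CZF are Extensionality, Pairing, Union, Infinity, $\in$-Induction, Bounded Separation, Strong Collection and Subset Collection. Let $\mathrm{IZF}^-$ be IZF, formulated with Collection, without Power Set. Our metatheory is ZFC.

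**Theorem A.**

1. $\mathrm{CZF}+\neg(\mathrm{Ord}\subseteq L)$ is consistent.
2. $\mathrm{IZF}^-+\neg(\mathrm{Ord}\subseteq L)$ is consistent.
3. CZF + Power Set does not prove $\mathrm{Ord}\subseteq L$.

This settles the problem for these theories and their subtheories, including IKP and $\mathrm{IKP}(\mathcal P)$. The counterexample is small: each member of the ordinal is a subset of a natural number.

We do not decide the problem for IZF itself. By Theorem A, a proof in IZF would need both Power Set and unbounded Separation. Our second theorem shows that no Heyting-valued model over ZFC is a countermodel. Write LEM for $\forall q\subseteq1\,(q=0\lor q=1)$.

**Theorem B.** For every complete Heyting algebra $H$,
$$V^H\models\forall x\,\big((\mathrm{LEM}\to x\in L)\to x\in L\big).$$
Hence $V^H\models\mathrm{Ord}\subseteq L$. If $\bigwedge_{h\in H}(h\lor\neg h)=0$, then $V^H\models V=L$.

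For example, $V=L$ holds in the topological model over any $T_1$ space without isolated points, such as $\mathbb R$, whatever the ground model of ZFC.

### Method

We start from the idea of Lubarsky's *IKP and Friends* [L2]: code a generic real by small ordinals of a Kripke model, and compute the levels of $L$ externally. In [L2] the levels remember the real. We code a real by an ordinal and show that a long initial part of the hierarchy cannot remember it. The main step is that these levels are downward closed in a well-quasi-order, so each is determined by finitely many constructible sets. Higher up there are large antichains of levels, and these give Theorem B.

We use the IKP-provable $\Sigma_1$ form of "$x\in L$" (see [MR]). It asserts the existence of an ordinal $\beta$ and a witness to $x\in L_\beta$, with a bounded matrix.

## 2. The two-node model

Let $K$ be the class of pairs $x=(x^\circ,\bar x)$ such that $\bar x$ is a set, $x^\circ\subseteq K$, and $\bar y\in\bar x$ for all $y\in x^\circ$. This is a recursion on the rank of $\bar x$. We call $\bar x$ the *top* of $x$ and the elements of $x^\circ$ its *root members*. Put
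$$\check a=(\{\check b:b\in a\},a),\qquad x^*=(\bar x)^{\vee}.$$
Here $(\bar x)^\vee$ is $\check a$ for $a=\bar x$. Call $x$ *settled* if $x=x^*$. Root members of settled elements are settled.

The Kripke model $\mathbf K$ has two nodes. The root has domain $K$, equality is identity, and $y\in x$ means $y\in x^\circ$. The upper node is $(V,\in)$, and the transition is $x\mapsto\bar x$. This is the Heyting-valued model over the three-element chain, so it satisfies IZF [Gr].

We call elements of $K$ transitive, or ordinals, when the root forces this. For transitive $D$, write $D\Vdash\varphi$ when the root forces the relativization of $\varphi$ to $D$. Write $\operatorname{Def}$ and $\Lambda_\alpha$ for the operator $\operatorname{def}$ and the level $L_\alpha$ computed in $\mathbf K$. The notation $L_\xi$ refers to the classical hierarchy.

The natural numbers of $\mathbf K$ are standard, and induction on formulas identifies its satisfaction relation with forcing. So $\operatorname{Def}(D)^\circ$ consists of the pairs
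$$\Big(\{y\in D^\circ:D\Vdash\varphi(y,a_1,\dots,a_k)\},\ \{z\in\bar D:\bar D\models\varphi(z,\bar a_1,\dots,\bar a_k)\}\Big)\tag{1}$$
with $k\ge0$ and $a_1,\dots,a_k\in D^\circ$. Moreover,
$$\Lambda_\alpha=\Big(\bigcup_{\beta\in\alpha^\circ}\operatorname{Def}(\Lambda_\beta)^\circ,\ L_{\bar\alpha}\Big).\tag{2}$$
Each $\Lambda_\alpha$ is transitive, and $\Lambda_\beta\in\Lambda_\alpha^\circ$ for $\beta\in\alpha^\circ$.

For $c\subseteq\omega$, define
$$\alpha_c=\big(\{\check n:n\in\omega\}\cup\{(\varnothing,n+1):n\in c\},\ \omega\big).$$
It is transitive and has transitive members at both nodes, so it is an ordinal of $\mathbf K$.

Let $\beta_0$ be the least ordinal with $L_{\beta_0}\models\mathrm{ZF}^-$, that is, ZF with Collection and without Power Set. It is countable. The following fact is standard; compare [MS].

**Lemma 1.** For $\xi<\beta_0$, every element of $L_\xi$ is definable in $L_\xi$ without parameters.

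*Proof.* This is clear for $\xi\le\omega$. It passes to successors, because $L_\xi=\bigcup L_{\xi+1}$ is definable in $L_{\xi+1}$.

For limit $\xi>\omega$, the definable elements form an elementary substructure. Let $j:L_\mu\to L_\xi$ invert its collapse. A critical point $\kappa$ of $j$ would be an uncountable regular cardinal of $L_\mu$, giving $L_\kappa\models\mathrm{ZF}^-$. So $j$ is the identity. If $\mu<\xi$, then $L_\mu\prec L_\xi$ gives $L_\mu\models\mathrm{ZF}^-$. Hence $\mu=\xi$. ∎

From now on, "definable" allows parameters unless we say otherwise.

## 3. Codes and a well-quasi-order

We use Quine's flat pairing. Put
$$t_0(z)=(z\setminus\omega)\cup\{n+1:n\in z\cap\omega\},\qquad t_1(z)=t_0(z)\cup\{0\},$$
$$[A,B]=\{t_0(a):a\in A\}\cup\{t_1(b):b\in B\}.$$
The maps $t_0,t_1$ are injective, with disjoint ranges and $\Delta_0$ graphs. For $\xi\ge\omega$, we have $z\in L_\xi$ iff $t_i(z)\in L_\xi$. It follows that $[A,B]\in L_\xi$ iff $A,B\in L_\xi$.

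Define the injective *code map* on $K$ by
$$\hat x=[\{\hat y:y\in x^\circ\},\bar x].$$
Set $K_n=\{x:\bar x\in L_n\}$ for finite $n$, and $K_\xi=\{x:\hat x\in L_\xi\}$ for $\xi\ge\omega$. Each $K_n$ is finite. If $x\in K_{\xi+1}$, then $x^\circ\subseteq K_\xi$ and $\bar x\in L_{\xi+1}$. For $\xi\geq\omega$,
$$x\in K_{\xi+1}\iff\{\hat y:y\in x^\circ\}\text{ and }\bar x\text{ are definable subsets of }L_\xi.\tag{3}$$
For every $\xi$,
$$x\in K_\xi\implies\hat x\in L_{\xi+2}.\tag{4}$$

Only finite $\xi$ needs an argument in (4). We have $\operatorname{rk}t_1(a)\le\operatorname{rk}a+1$, and the only natural number in the range of $t_0$ is $0$. So the natural numbers in $\hat y$ are at most $\operatorname{rk}\bar y$, and
$$\operatorname{rk}t_0(\hat y)\le\max(\operatorname{rk}\hat y,\operatorname{rk}\bar y+2).$$
Induction gives $\operatorname{rk}\hat x\le\operatorname{rk}\bar x+2$, which proves (4).

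The sequence $(K_\xi)$ is therefore increasing and continuous. For $x$ in its union $K_\infty$, let $\ell(x)$ be the least $\xi$ with $x\in K_{\xi+1}$. Let $u(x)=0$ if $x$ is settled and $u(x)=1$ otherwise. If $y\in x^\circ$, then $\ell(y)<\ell(x)$ and $u(y)\le u(x)$. Define a quasi-order on $K_\infty$ by recursion:
$$x\preceq y\iff\ell(x)\le\ell(y),\quad u(x)\le u(y),\quad\text{and}\quad\forall x'\in x^\circ\ \exists y'\in y^\circ\ x'\preceq y'.$$

**Lemma 2.** The relation $\preceq$ is a well-quasi-order.

*Proof.* We use the method of Nash-Williams [NW]. Suppose $x_m\not\preceq x_n$ whenever $m<n<\omega$. Let $h(x,y)$ be a chosen member of $x^\circ$ that is $\preceq$ no member of $y^\circ$, and let it be undefined if there is none. For infinite $X\subseteq\omega$, put $X^+=X\setminus\{\min X\}$ and
$$a_0(X)=x_{\min X},\qquad a_{k+1}(X)=h(a_k(X),a_k(X^+)),$$
where the right side is defined. Whenever both terms are defined,
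$$a_k(X)\not\preceq a_k(X^+).\tag{5}$$

Since $\ell$ decreases, there is a last $k=k(X)$ for which $a_k(X)$ is defined. Put
$$f(X)=\big(k(X),\ \ell(a_{k(X)}(X)),\ u(a_{k(X)}(X))\big).$$
The existence and value of $a_k(X)$ depend only on the first $k+1$ elements of $X$. So $f$ is locally constant.

Colour $X$ by the set of coordinates $i$ with $f_i(X)>f_i(X^+)$. This is a finite clopen colouring. By the Galvin–Prikry theorem [GP], it is constant on the infinite subsets of some infinite $X$. The constant colour is empty, since otherwise $X,X^+,X^{++},\dots$ would give a descending sequence of ordinals.

For this $X$ and $k=k(X)$, the term $a_k(X^+)$ is defined, since $k\le k(X^+)$. Its values of $\ell$ and $u$ are at least those of $a_{k(X^+)}(X^+)$, hence at least those of $a_k(X)$. As $a_{k+1}(X)$ is undefined, we get $a_k(X)\preceq a_k(X^+)$. This contradicts (5). ∎

**Lemma 3.** Let $\xi\ge\omega$, and identify elements of $K_\xi$ with their codes. Then $\check a\in K_\xi$ iff $a\in L_\xi$. The following are definable over $L_\xi$:

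- the set $K_\xi$, root membership, and the top map;
- the map $a\mapsto\check a$ and the relation $\preceq$;
- every $\preceq$-downward closed subset of $K_\xi$.

*Proof.* Root membership and tops can be read off from codes. The comparison $\ell(x)\le\ell(y)$ is definable on codes. For $\xi=\omega$ it compares ranks of tops. For limit $\xi>\omega$, use the definability of $(L_\eta)_{\eta<\xi}$ over $L_\xi$. For $\xi=\lambda+n$, also use the finitely many levels from $L_\lambda$ onwards as parameters.

Consider the three relations "$t$ is a code", "$t$ is the code of $\check a$", and $\preceq$. Each is given by a first-order recursion clause, with settledness expressed as $x=x^*$. We prove their definability by induction on $\xi$, together with the first assertion.

On $L_\omega$ the relations are recursive, hence definable. The clauses for arguments in $L_{\xi+1}$ refer recursively only to arguments in $L_\xi$, so definability passes to successors. In that step, $a\in L_{\xi+1}$ implies $\check a\in K_{\xi+1}$ by (3).

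Let $\xi>\omega$ be a limit. For $\omega\le\eta<\xi$, the restrictions of the relations to $L_\eta$ belong to $L_\xi$. They are the unique solutions of the clauses on $L_\eta$ that extend the restrictions to $L_\omega$. So their unions are definable over $L_\xi$.

Finally, let $U\subseteq K_\xi$ be downward closed. By Lemma 2, there are finitely many $y_i\in K_\xi\setminus U$ such that every element of $K_\xi\setminus U$ lies above one of them. Then $U=\{x\in K_\xi:\bigwedge_i y_i\not\preceq x\}$. ∎

## 4. The hierarchy below $\beta_0$

**Theorem 4.** Let $\alpha\in K$ be an ordinal with $\xi=\bar\alpha<\beta_0$, and put $D=\Lambda_\alpha$.

1. $D^\circ$ is a $\preceq$-downward closed subset of $K_\xi$.
2. If $D$ is settled, then $\operatorname{Def}(D)^\circ=\{x\in K_{\xi+1}:x\text{ is settled}\}$.
3. If $D$ is not settled, then $\operatorname{Def}(D)^\circ=\{x\in K_{\xi+1}:x^\circ\subseteq D^\circ\}$.

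*Proof.* We use induction on $\xi$. For $\beta\in\alpha^\circ$, the induction hypothesis and the definition of $\preceq$ show that $\operatorname{Def}(\Lambda_\beta)^\circ$ is a downward closed subset of $K_{\bar\beta+1}$. Equation (2) gives part 1.

Forcing over a settled set is classical truth in its top. So (1) and Lemma 3 give part 2, the finite case being immediate.

For part 3, suppose $D$ is not settled, so that $\xi>0$. The inclusion from left to right is clear for finite $\xi$. For infinite $\xi$, part 1 and Lemma 3 make $D^\circ$ definable over $L_\xi$. The relation $D\Vdash\varphi$ is then definable over $L_\xi$ for each $\varphi$, and (1) and (3) give the inclusion. We prove the reverse inclusion in four steps.

**Step 1: a sentence that distinguishes the nodes.** There is a sentence $P$, with parameters in $D^\circ$, that holds in $D$ at the upper node but is not forced at the root.

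- If distinct $y,z\in D^\circ$ have the same top, take $y=z$.
- If $y,z\in D^\circ$ satisfy $\bar y\in\bar z$ but $y\notin z^\circ$, take $y\in z$.
- If some $a\in L_\xi$ is not the top of a member of $D^\circ$, take $\exists v\,\varphi(v)$, where $\varphi$ defines $a$ without parameters (Lemma 1).

If none of these cases occurs, the top map is an isomorphism from $D^\circ$, with root membership, onto $(L_\xi,\in)$. By induction on rank, all members of $D^\circ$ are then settled, and so is $D$. This is a contradiction.

**Step 2: classical definability at the root.** Let $\mathfrak D$ be the classical structure with domain $D^\circ$, root membership, and the relations $R(\bar y_1,\dots,\bar y_k)$ for all $R$ definable over $L_\xi$. We claim:

> If $x\in K$, the set $x^\circ$ is definable in $\mathfrak D$, and $\bar x\in L_{\xi+1}$, then $x\in\operatorname{Def}(D)^\circ$.

By Lemma 1, each such $R$ has a parameter-free definition $\varphi_R$. Translate formulas of $\mathfrak D$, written with $\land,\neg,\exists$, as follows:
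$$(y\in z)^P=(y\in z)\lor P,\qquad(y=z)^P=(y=z)\lor P,$$
$$R^P=(P\to\varphi_R)\lor P,\qquad(\neg\theta)^P=\theta^P\to P.$$
The translation commutes with $\land$ and $\exists$. By induction, $\theta^P$ is always true at the upper node, and $D\Vdash\theta^P(\vec y)$ iff $\mathfrak D\models\theta(\vec y)$. If $\theta$ defines $x^\circ$, then
$$\theta^P(v)\land(P\to\varphi_{\bar x}(v))$$
defines $x$ in the sense of (1). This proves the claim.

Put $\zeta=\sup\{\bar\beta+1:\beta\in\alpha^\circ\}$. By induction, $D^\circ\subseteq K_\zeta$. The top map sends $D^\circ$ onto $L_\zeta$, because for $\beta\in\alpha^\circ$ and $a\in L_{\bar\beta+1}$, either $\check a$ or $(\varnothing,a)$ lies in $\operatorname{Def}(\Lambda_\beta)^\circ$. So $\mathfrak D$ interprets $(L_\zeta,\in)$, and we may quantify over $L_\zeta$ in $\mathfrak D$.

If $\zeta$ is finite, then $D^\circ$ is finite and the claim finishes the proof. Assume $\zeta\ge\omega$.

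**Step 3: the code map is definable in $\mathfrak D$.** Let
$$C=\{(y,\hat y):y\in D^\circ\}\subseteq D^\circ\times L_\zeta.$$
For $R\subseteq D^\circ\times L_\zeta$, put
$$\Gamma(R)=\{(y,t)\in D^\circ\times L_\zeta:\ y^\circ\subseteq\operatorname{dom}R,\ t=[R[y^\circ],\bar y]\}.$$
If $R$ is definable in $\mathfrak D$, so is $\Gamma(R)$, uniformly in the parameters. If $R\subseteq C$, then $\Gamma(R)$ is the restriction of $C$ to those $y$ with $y^\circ\subseteq\operatorname{dom}R$.

Let $S$ be the union of the sets $G^\circ$, over those $G\in D^\circ$ such that every $z\in G^\circ$ satisfies
$$z^\circ\subseteq G^\circ\quad\text{and}\quad\bar z=\{\bar y:y\in z^\circ\}.$$
The set $S$ is definable in $\mathfrak D$. Its members are settled, by induction on rank. It includes $\Lambda_\varepsilon^\circ$ whenever $\varepsilon\in\alpha^\circ$ and $\Lambda_\varepsilon$ is settled. By Lemma 3 for $\zeta$, the relation $R_0=C\restriction S$ is definable in $\mathfrak D$.

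For $w\in D^\circ$, put
$$R_w=R_0\cup\{(y,t)\in D^\circ\times L_\zeta:(\{y\},\{\bar y,t\})\in w^\circ\}.$$
Call $w$ *good* if $R_w\subseteq R_0\cup\Gamma(R_w)$. For good $w$, induction on $\ell(y)$ shows $R_w\subseteq C$. Hence
$$R=R_0\cup\bigcup_{w\text{ good}}R_w$$
is a definable subset of $C$.

We show that $\Lambda_\varepsilon^\circ\subseteq\operatorname{dom}R$ for every chain
$$\beta\in\alpha^\circ,\quad\gamma\in\beta^\circ,\quad\delta\in\gamma^\circ,\quad\varepsilon\in\delta^\circ.\tag{6}$$
Settled levels $\Lambda_\varepsilon$ are covered by $S$. Fix $\beta$, and let $U$ be the union of the sets $\Lambda_\varepsilon^\circ$ over chains (6) with $\Lambda_\varepsilon$ not settled. We may assume $U\ne\varnothing$.

Let $y\in U$, with a corresponding chain. Both $\Lambda_\gamma$ and $\Lambda_\beta$ have $\Lambda_\varepsilon$ as a root member, so neither is settled. We have $y\in\Lambda_\gamma^\circ$, and by (4),
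$$\bar y,\hat y\in L_{\bar\varepsilon+2}\subseteq L_{\bar\gamma}.$$
Thus $y^\dagger=(\{y\},\{\bar y,\hat y\})$ belongs to $K_{\bar\gamma+1}$. Part 3 for $\gamma$ gives
$$y^\dagger\in\operatorname{Def}(\Lambda_\gamma)^\circ\subseteq\Lambda_\beta^\circ.$$

Put $w=(\{y^\dagger:y\in U\},L_{\bar\beta})$. Then $w\in K_{\bar\beta+1}$. This is immediate for finite $\bar\beta$. Otherwise it follows from (3), since $U$ is downward closed and hence definable over $L_{\bar\beta}$, and the code of $y^\dagger$ is $[\{\hat y\},\{\bar y,\hat y\}]$.

Part 3 for $\beta$ now gives $w\in D^\circ$. Since $\{\bar y,t\}=\{\bar y,\hat y\}$ implies $t=\hat y$, we have $R_w=R_0\cup(C\restriction U)$. The set $U$ is closed under root members, so $w$ is good. Therefore $U\subseteq\operatorname{dom}R$.

By (2), every element four root-membership steps below a member of $D^\circ$ lies in some $\Lambda_\varepsilon^\circ$ as in (6). So $C=\Gamma^4(R)$, which is definable.

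**Step 4: conclusion.** Let $x\in K_{\xi+1}$ with $x^\circ\subseteq D^\circ$. By (3), the set of codes of members of $x^\circ$ is definable over $L_\xi$. By Step 3, $x^\circ$ is definable in $\mathfrak D$. By Step 2, $x\in\operatorname{Def}(D)^\circ$. ∎

**Corollary 5.** If $\bar\beta<\beta_0$ and $\alpha_c\in\Lambda_\beta^\circ$, then $c\in L_{\bar\beta+1}$.

*Proof.* The ordinal $\bar\beta$ is infinite, and $\alpha_c\in K_{\bar\beta}$. So $A=\{\hat y:y\in\alpha_c^\circ\}$ belongs to $L_{\bar\beta}$. Finally, $c=\{n:[\varnothing,n+1]\in A\}$. ∎

## 5. Proof of Theorem A

### 5.1 Two Kripke models

Let $M$ be an admissible set of height $o(M)\le\beta_0$, containing $\omega$ and a real $c\notin L_{o(M)}$. The set $K^M=K\cap M$ contains $\alpha_c$ and is closed under $*$ and root members.

Consider the Kripke model on the frame $\omega$ with domains $\mathcal D_0,\mathcal D_1,\mathcal D_1,\dots$ and transitions $x\mapsto x^*$. Atomic formulas are read as at the root of $\mathbf K$. We put $\mathcal D_0=K^M$ and distinguish two cases.

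- **Case S:** $\mathcal D_1=K^M$.
- **Case T:** $\mathcal D_1$ consists of the settled elements of $K^M$.

Case S is a form of Lubarsky's semantics with settling [L3]. All its nodes have the same forcing relation.

In either case it suffices to consider nodes $n\in\{0,1\}$. Write $a^0=a$, $a^1=a^*$, and $n\lor i=\max(n,i)$. The clauses for $\to$ and $\forall$ at $n$, with parameters $\vec a$, inspect node $n\lor i$ with parameters $\vec a^{\,i}$, for $i=0,1$.

By induction, a bounded formula $\theta(\vec a)$ is forced at $n$ iff the root of $\mathbf K$ forces it. The point is that on settled parameters, bounded forcing is classical truth about their tops. In this situation we say that $\theta(\vec a)$ *holds*. Corollary 5 gives:

$$\text{No elements of }K^M\text{ witness the }\Sigma_1\text{ formula }\alpha_c\in L.\tag{7}$$

Indeed, such witnesses would also be witnesses in $\mathbf K$. They would give $\alpha_c\in\Lambda_\beta^\circ$ with $\bar\beta<o(M)$, and hence $c\in L_{o(M)}$.

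Extensionality is forced, since $x$ is determined by $x^\circ$ and $(x^*)^\circ$. Witnesses for Pairing, Union and Infinity are
$$(\{x,y\},\{\bar x,\bar y\}),\qquad\Big(\bigcup_{y\in x^\circ}y^\circ,\bigcup\bar x\Big),\qquad\check\omega.\tag{8}$$
We use Infinity in the form asserting a set whose members are exactly $0$ and the successors of its members. Minimality follows by $\in$-Induction.

### 5.2 The theory $\mathrm{IZF}^-$

Take $M=L_{\beta_0}[c]$, where $c$ is Cohen generic over $L_{\beta_0}$. Then $M\models\mathrm{ZF}^-$. Use Case S. For each formula, its forcing relation is definable over $M$.

For Separation, the witness is
$$\big(\{u\in x^\circ:\ \Vdash\varphi(u,\vec a)\},\ \{z\in\bar x:\ \Vdash\varphi(\check z,\vec a^*)\}\big).$$
It belongs to $K$ by persistence, and to $M$ by Separation there.

For Collection, suppose $\forall u\in x\,\exists y\,\varphi(u,y,\vec a)$ is forced. Collection in $M$ gives $Y\in M$ with $Y\subseteq K^M$ that contains a witness for $\varphi(u,\cdot,\vec a^{\,i})$ whenever $i<2$ and $u\in(x^i)^\circ$. Then $(Y,\{\bar y:y\in Y\})$ is a bound.

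If the hypothesis of $\in$-Induction is forced, induction on the rank of $\bar x$ shows that both $\varphi(x,\vec a)$ and $\varphi(x,\vec a^*)$ are forced for every $x$.

So the model satisfies $\mathrm{IZF}^-$. By (7), no node forces $\mathrm{Ord}\subseteq L$. Its negation is therefore forced, which proves Theorem A(2).

### 5.3 A ground model for CZF

We use H. Friedman's method of obtaining power admissible sets as well-founded parts [Fr].

Zermelo set theory with Choice, Foundation and $\Sigma_2$-Collection has an $\omega$-model, by reflection. The Gandy basis theorem [Sa] says that every nonempty $\Sigma^1_1$ set of reals has a member $e$ with $\omega_1^e=\omega_1^{CK}$. So this theory has a countable $\omega$-model $N$ whose well-founded ordinals are all recursive.

Let $M$ be the well-founded part of $N$, identified with a transitive set. It is admissible by the truncation lemma [Ba], and its height is $\omega_1^{CK}\le\beta_0$. By definition of the well-founded part:
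$$\text{A set of }N\text{ whose members all lie in }M\text{ itself lies in }M.\tag{9}$$

The ordinal $\omega_1^N$ is nonstandard, and there is no least nonstandard ordinal. So there is a nonstandard $\nu$ that is countable in $N$. The set $(L_\nu)^N$ is countable in $N$ and includes $L_{\omega_1^{CK}}$. Hence $N$ has a real $c\notin L_{\omega_1^{CK}}$, and $c\in M$ by (9). Section 5.1 therefore applies.

In $N$, form the set $W=\{x\in K:\bar x\in V_\nu\}$. It includes $K^M$ and is closed under $*$ and root members. An element of $W$ with top in $M$ lies in $K^M$, by (9) and induction on the rank of its top.

### 5.4 Realizability

We combine the Kripke models with Kreisel's modified realizability. Realizers come from $N$, but witnesses must lie in $M$.

To each formula assign a nonempty set $T(\varphi)$ of $N$, as in the table. Define $r\Vdash_n\varphi(\vec a)$ externally, for $r\in T(\varphi)$ and $\vec a\in\mathcal D_n$.

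| Formula | $T$ | Condition for $r\Vdash_n$ |
|---|---|---|
| atomic or $\bot$ | $\{0\}$ | the formula holds |
| $\varphi\land\psi$ | $T(\varphi)\times T(\psi)$ | the components realize the conjuncts |
| $\varphi\lor\psi$ | $T(\varphi)\sqcup T(\psi)$ | $r$ realizes the indicated disjunct |
| $\exists x\,\varphi$ | $W\times T(\varphi)$ | $r=(x,s)$ with $x\in\mathcal D_n$ and $s\Vdash_n\varphi(x,\vec a)$ |
| $\varphi\to\psi$ | $T(\psi)^{2\times T(\varphi)}$ | for $i<2$, $s\Vdash_{n\lor i}\varphi(\vec a^{\,i})$ implies $r(i,s)\Vdash_{n\lor i}\psi(\vec a^{\,i})$ |
| $\forall x\,\varphi$ | $T(\varphi)^{2\times W}$ | for $i<2$ and $x\in\mathcal D_{n\lor i}$, $r(i,x)\Vdash_{n\lor i}\varphi(x,\vec a^{\,i})$ |

Define $r^*$ componentwise in the first four rows, and by $r^*(i,\cdot)=r(1,\cdot)$ in the last two. Induction gives
$$r\Vdash_n\varphi(\vec a)\implies r^*\Vdash_1\varphi(\vec a^*).\tag{10}$$
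Functions defined below receive default values wherever their recipe does not give an element of the required set.

**Logic.** For every intuitionistic derivation of $\Delta\vdash\varphi$, there is a function $F\in N$ such that
$$\vec r\Vdash_n\Delta(\vec a)\implies F(n,\vec a,\vec r)\Vdash_n\varphi(\vec a).$$
This follows by induction on natural deduction derivations. For $\to$-introduction, use
$$F'(n,\vec a,\vec r)(i,s)=F(n\lor i,\vec a^{\,i},\vec r^{\,i},s)$$
and (10). The rule of $\forall$-introduction is treated in the same way. Their eliminations are applications with $i=0$. The other rules use pairing, projections and definition by cases. The equality axioms are covered by the next paragraph.

**Bounded formulas.** A bounded formula $\theta(\vec a)$ is realized iff it holds, and a function $\rho_\theta\in N$ supplies a realizer whenever it holds. These assertions are proved by simultaneous induction. The model $N$ computes bounded forcing correctly on $K^M$. It can thus choose a disjunct that holds, and can choose a bounded witness using a well-ordering of $W$. For implication, put $\rho_{\theta\to\theta'}(\vec a)(i,s)=\rho_{\theta'}(\vec a^{\,i})$. Bounded universal quantification is treated likewise.

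Consequently, a sentence $\forall\vec x\,\exists y\,\forall\vec z\,\theta$ with $\theta$ bounded is realized if a function of $N$ supplies witnesses $b\in K^M$ for it at node $0$ of the Kripke model. At node $1$ in Case T, use $b^*$.

This covers Extensionality and, by (8), Pairing, Union and Infinity. It covers Bounded Separation with the witness from Section 5.2.

**Power Set in Case T.** Compute in $N$
$$\mathscr P(x)=\big(\{y\in K:y^\circ\subseteq x^\circ,\ \bar y\subseteq\bar x\},\ \mathcal P(\bar x)\big).$$
By (9) it belongs to $K^M$. Its root members include all subsets of $x$ in $\mathcal D_0$. The root members of $\mathscr P(x)^*$ include all settled subsets of $x^*$ in $K^M$. So it witnesses Power Set in Case T.

**Subset Collection.** Over the other axioms this is equivalent to Fullness [AR]: for all $x,y$, there is a set $C$ of total relations from $x$ to $y$ such that every total relation includes a member of $C$.

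Let $C$ be obtained from $\mathscr P(x\times y)$ by separating the total relations. Any $R\in K^M$ that is a total relation from $x$ to $y$ belongs to $C^\circ$. Now let $R\in K^M$ be a total relation from $x^*$ to $y^*$. Its root members are settled, and
$$s=\{\bar z:z\in R^\circ\}$$
is a total relation from $\bar x$ to $\bar y$ in $N$. Thus $\check s\in(C^*)^\circ$, and $\check s\subseteq R$ holds. So $C$ witnesses Fullness in both cases.

**$\in$-Induction.** Suppose
$$r\Vdash_n\forall x\,\big((\forall y\in x\,\varphi(y,\vec a))\to\varphi(x,\vec a)\big).$$
In $N$, define $F$ on $2\times W$ by recursion on the rank of the top:
$$F(j,x)=r(j,x)(0,G),$$
where $G(i,y)(i',0)=F(j\lor i\lor i',y^{i'})$ for $\bar y\in\bar x$. External induction on the rank of $\bar x$ gives
$$F(j,x)\Vdash_{n\lor j}\varphi(x,\vec a^{\,j})\qquad(x\in\mathcal D_{n\lor j}).$$
So $F$ realizes the conclusion. It is obtained in $N$ uniformly from $r$.

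**Strong Collection.** Suppose $r\Vdash_n\forall u\in x\,\exists y\,\varphi(u,y,\vec a)$. For $i<2$ and $u\in(x^i)^\circ$, write
$$r(i,u)(0,0)=(y_{i,u},s_{i,u}).$$
Then $y_{i,u}\in\mathcal D_{n\lor i}$ and $s_{i,u}\Vdash_{n\lor i}\varphi(u,y_{i,u},\vec a^{\,i})$. In $N$, form
$$b=\big(\{y_{0,u}:u\in x^\circ\},\ \{\bar y_{i,u}:i<2,\ u\in(x^i)^\circ\}\big).$$
By (9), $b\in K^M$.

The triples $(u,y_{0,u},s_{0,u})$ give realizers of $\varphi(\cdot,\cdot,\vec a)$ at $n$. Their first coordinates exhaust $x^\circ$, and their second coordinates exhaust $b^\circ$. By (10), the triples $(u^*,y_{i,u}^*,s_{i,u}^*)$ give realizers of $\varphi(\cdot,\cdot,\vec a^*)$ at $1$. Their first two coordinates exhaust $(x^*)^\circ$ and $(b^*)^\circ$.

Both families belong to $N$. Choosing from them by a fixed well-ordering gives, uniformly, a realizer of
$$(\forall u\in x\,\exists y\in b\,\varphi)\land(\forall y\in b\,\exists u\in x\,\varphi).$$
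At node $1$ in Case T, use $b^*$ and only the second family.

**Conclusion.** All axioms of CZF are realized in both cases, and Power Set is realized in Case T. The bounded formula "$\alpha_c$ is an ordinal" is realized at node $0$. A realizer of $\mathrm{Ord}\subseteq L$ at that node would therefore give witnesses contradicting (7). Case T proves Theorem A(3).

In Case S the two nodes have identical realizability clauses. So $\mathrm{Ord}\subseteq L$ has no realizer at either node, and its negation is realized. Since $\bot$ has no realizer, Theorem A(1) follows. ∎

## 6. Proof of Theorem B

We use that $V^H\models\mathrm{IZF}$ [Gr], and that IZF proves each of its axioms relativized to $L$ [L1]. Bounded formulas about check names have value $1$ or $0$ according to their truth in $V$. In particular, satisfaction over a check name is absolute, and $L_{\check\xi}$ is the check name of $L_\xi$. We omit checks.

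Call a set of the form $L_\alpha$ a *level*. Levels belong to $L$. They are closed under unions and under $\operatorname{def}$. Every $q\subseteq1$ equals $L_q$, so all truth values belong to $L$. As in [L2] and [W3], we recover a set from a union of incomparable levels.

Hajnal's theorem [Ha] implies that a map assigning a countable subset $f(\eta)\subseteq\kappa$ to each $\eta<\kappa$, where $\kappa\ge\aleph_2$ is a cardinal, has a free set of size $\kappa$. Here *free* means that $\xi\notin f(\eta)$ for distinct members $\xi,\eta$. Apply it in the ground model's $L$ to
$$f(\eta)=\{\xi<\eta:L_\xi\text{ is a parameter-free definable subset of }L_\eta\}.$$
For each constructible ground set $J$, we obtain a constructible family $(M_j)_{j\in J}$ of nonempty levels such that $M_i$ is a parameter-free definable subset of $M_j$ only if $i=j$.

Now work in $V^H$. Put $p=\mathrm{LEM}$ and $e=p\lor\neg p$. Call a truth value $d$ *dense* if $\neg\neg d$, and write $a|d=\{z\in a:d\}$. Let $\widetilde J$ be the set of $\tau\subseteq J$ that have at most one element and satisfy $\tau\ne\varnothing$. Put
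$$M(\tau)=\bigcup_{j\in\tau}M_j.$$
This is a level, and $\tau=\{j\in J:M_j=M(\tau)\}$. So every $\tau\in\widetilde J$ is constructible. By the axioms of IZF in $L$, both $\widetilde J$ and the map $\tau\mapsto M(\tau)$ belong to $L$.

**Lemma 6.** If $\sigma,\tau\in\widetilde J$ and $M(\tau)\in\operatorname{def}(M(\sigma))$, then $\tau$ is inhabited or $\tau=\sigma$.

*Proof.* First, if $\sigma$ is inhabited then so is $\tau$. Indeed, $M(\tau)$ then belongs to a check name, so it is empty or inhabited, and it is not empty.

Take a definition of $M(\tau)$ over $M(\sigma)$. If it has a parameter, then $\sigma$ is inhabited and we are done. Suppose it has none. If $i\in\tau$, then $M(\sigma)$ is inhabited, so $\sigma=\{j\}$ for some $j$. Freeness gives $i=j$. Thus $\tau\subseteq\sigma$. If $j\in\sigma$, then $\tau$ is inhabited by the first observation, so $j\in\tau$. ∎

Put $I=\{\tau\in\widetilde J:\tau\text{ is inhabited}\leftrightarrow e\}$. This set belongs to $L$.

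**Lemma 7.** For every $B\subseteq I$, there is $B'\in L$ with $B\subseteq B'\subseteq I$ and $\forall\tau\in B'\,(\tau\in B\lor p)$.

*Proof.* The set
$$Y=\bigcup\{\operatorname{def}(M(\sigma|d)):\sigma\in B,\ d\text{ dense}\}$$
is a level. Hence
$$B'=\{\tau\in I:M(\tau|d)\in Y\text{ for all dense }d\}$$
belongs to $L$, and it includes $B$.

Let $\tau\in B'$ and let $d$ be dense. By Lemma 6, either $d$ holds, or $\tau|d=\sigma|d'$ for some $\sigma\in B$ and dense $d'$. In the second case $\tau=\sigma$. To see this, note that if either is inhabited, both are singletons. Their elements are equal under the dense condition $d\land d'$, and equality on $J$ is decidable.

Thus $d\lor\tau\in B$ for every dense $d$. Taking $d=(\tau\in B\lor\tau\notin B)$ shows that $\tau\in B$ is decidable. If $\tau\notin B$, every dense truth value holds, which gives $p$. ∎

*Proof of Theorem B.* Let $x$ be a name and put $h=[\![p\to x\in L]\!]$. Under $p$, the set $x|h$ is either $x$ or empty, and is constructible. Under $h$, it equals $x$. Replacing $x$ by $x|h$, we may assume $h=1$.

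Below $[\![p]\!]$ the algebra is Boolean, and Boolean-valued extensions have the ground model's $L$. Since $H$ is a set, there is a ground ordinal $\xi>0$ such that $p\to x\in L_\xi$ has value $1$.

Enumerate $x$ and the names occurring hereditarily in it in order of rank. Internally this gives a family $(x_i)_{i<\lambda}$, indexed by a ground ordinal, that contains $x$. Every member of $x_i$ equals $x_j$ for some $j<i$.

Work internally again. Let $t$ be the transitive closure of $\{x\}$, and put
$$Z=\{u\subseteq L_\xi:u=u|p\ \land\ (p\to u\in L_\xi)\}.$$
For $y\in t$ we have $y|p\in Z$. Under $e$, each $u\in Z$ belongs to $L_\xi$. Hence $\{u\}|e\in\widetilde{L_\xi}\subseteq L$, and $u=\bigcup(\{u\}|e)\in L$. It follows that $Z\in L$.

Let $Q=\lambda\times Z\times\lambda\times Z$ and $J=\lambda\times L_\xi\times\lambda\times L_\xi$. The map $z\mapsto\{z\}|e$ is a constructible map from $Q$ to the corresponding $I$. It is injective, because ordinal coordinates have decidable equality, and members of $Z$ that are equal under $p$ are equal.

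Apply Lemma 7, through this injection, to
$$E=\{(j,x_j|p,i,x_i|p):j<i,\ x_j\in x_i\in t\}.$$
We obtain $E'\in L$ with $E\subseteq E'\subseteq Q$ and $\forall z\in E'\,(z\in E\lor p)$. By recursion on $i<\lambda$, define in $L$ a function on $\lambda\times Z$:
$$g(i,u)=u\cup\{g(j,v):j<i,\ (j,v,i,u)\in E',\ p\to v\in u\}.$$
Under $p$, induction gives $g(i,u)=u$.

We show by induction on $i$ that $x_i\in t$ implies $g(i,x_i|p)=x_i$. Every member of $x_i$ is $x_j=g(j,x_j|p)$ for some $j<i$, and the corresponding tuple of $E$ puts it in $g(i,x_i|p)$.

Conversely, $x_i|p\subseteq x_i$. Consider an element $g(j,v)$ contributed by a tuple of $E'$. If the tuple lies in $E$, this element is $x_j\in x_i$. The other alternative is $p$, under which $g(i,x_i|p)=x_i$. This completes the induction, and so $x\in L$.

IZF + LEM is ZF, which proves $\mathrm{Ord}\subseteq L$. So every ordinal of $V^H$ is constructible. Finally, $[\![p]\!]=\bigwedge_{h\in H}(h\lor\neg h)$. If this value is $0$, the hypothesis $p\to x\in L$ holds for every $x$, and $V^H\models V=L$. ∎
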